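\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Pol}{\mathrm{P}}
\newcommand{\Loc}{\mathrm{L}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pmo}{\{\pm1\}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On the representation of functions by signatures modulo powers of two}
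\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given an abstract space of orderings $X$ and an integer $n\ge1$, we determine the continuous functions $X\to\Zb$ that are congruent modulo $2^n$ to the signature of a form. They are those whose sum over every fan $F$ with at most $2^n$ elements is divisible by $|F|$. This answers a question of Marshall. No assumption is made on the stability index of $X$, and $X$ need not come from a field.
\end{abstract}

\section{Introduction}

\paragraph*{The representation theorem.} Let $(X,G)$ be a space of orderings in the sense of Marshall \cite{Mar96}. Thus $X$ is a Boolean space and $G$ is a group of continuous functions $X\to\pmo$, subject to axioms modelled on the orderings of a field. The signature of a form $\langle g_1,\dots,g_m\rangle$ is the function $g_1+\dots+g_m$. The \emph{representation theorem}, due to Becker and Br\"ocker for fields \cite{BB78} and to Marshall in general \cite{Mar80a}, says that a continuous function $\varphi:X\to\Zb$ is a signature if, and only if,
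\begin{equation}\label{eq:fan}
\sum_{x\in F}\varphi(x)\equiv0\pmod{|F|}
\end{equation}
for every finite fan $F\subseteq X$.

\paragraph*{Representation modulo $2^n$.} A function that is only congruent to a signature modulo $2^n$ still satisfies (\ref{eq:fan}) when $|F|\le2^n$. The second of the four questions of \cite{Mar02} asks whether the converse holds. It does for $n\le2$, and when $X$ has no fan with more than $2^n$ elements, by the results of \cite{Mar80a}. The first question of \cite{Mar02} proposed a general principle for reducing problems of this kind to finite subspaces, but G\l adki and Marshall showed that this principle fails \cite{GM07}. The third question, on forms whose signature is zero modulo $2^n$, was settled for fields by Dickmann and Miraglia \cite{DM98,DM03}; it plays no role here. We answer the second question in full.

\begin{main}
Let $X$ be a space of orderings, let $n\ge1$ and let $\varphi:X\to\Zb$ be continuous. Then $\varphi$ is congruent modulo $2^n$ to the signature of a form if, and only if, it satisfies \emph{(\ref{eq:fan})} for every fan $F$ with $|F|\le2^n$.
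\end{main}

\paragraph*{Polynomial functions.} Read the elements of $G$ as functions with values in $\Zb/2$, and let $\Pol_k(X)$ be the group of polynomials of degree $\le k$ in them. This is the image of the $k$-th power of the fundamental ideal under the signature divided by $2^k$ and reduced mod $2$. It is contained in the group $\Loc_k(X)$ of continuous functions $X\to\Zb/2$ whose sum over every fan with $2^{k+1}$ elements is zero. We prove that $\Pol_k(X)=\Loc_k(X)$ for every $k$ (Theorem \ref{theo:main}), and the statement above follows at once.

\paragraph*{The method.} We first treat a model case on a product of projective spaces, using algebraic approximation and transfers. Most of the work consists in carrying the result over to $X$. An abstract space of orderings comes with no real places, so we construct approximate substitutes for them and lift these through a tower of blow-ups. The lifting is only achieved up to an error supported on a complex of dimension two. This error is then shown to be polynomial by a direct argument.

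Some ingredients have close relatives in earlier work. Our even maps imitate the map from orderings to real places, which Marshall axiomatised under the name of P-structure. The iterated residues of Proposition \ref{prop:model} are related to the corner filtration of McCrory and Parusi\'nski \cite{MP14}. The tower of Proposition \ref{prop:tower} combines the Cohen--H\"ormander closure under derivatives and remainders \cite[Appendix A.2]{Hor83}, a minimal degree argument as in MacLane's theory of key polynomials \cite{Mac36}, and monomial principalisation as in \cite{Gow05}.

\paragraph*{Contents.} Section \ref{sec:prelim} recalls the results on spaces of orderings that we use. Section \ref{sec:div} introduces divisors on a space of orderings and Section \ref{sec:even} proves a selection theorem. These are combined in Section \ref{sec:frames} to perform blow-ups. Section \ref{sec:field} deals with rational function fields and is independent of Sections \ref{sec:div}--\ref{sec:frames}. The main theorem is proved in Section \ref{sec:main}.

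\section{Preliminaries}\label{sec:prelim}

\subsection{General considerations}

We fix a space of orderings $(X,G)$ and view $X$ as a closed subset of $\widehat G=\mathrm{Hom}(G,\pmo)$. A \emph{half-space} is a set $N(g)=\{g=-1\}$ with $g\in G$. Complements and disjoint unions of half-spaces are half-spaces. An intersection of $k$ half-spaces is \emph{$k$-basic}, and a set is \emph{basic} if it is $k$-basic for some $k$. Thus $\Pol_k(X)$ is spanned by the indicator functions of the $k$-basic sets. An arbitrary non-empty intersection $Y$ of half-spaces is a \emph{subspace}; it is a space of orderings with group $G|_Y$. A finite set generates a finite subspace. A finite \emph{fan} is a coset of a finite subgroup of $\widehat G$ that is contained in $X$.

A \emph{quadruple} is a tuple $(x_1,x_2,x_3,x_4)\in X^4$ with product $1$. Its entries are either distinct or equal in pairs. A map defined on $X$ is \emph{even} if it takes each value an even number of times on each quadruple. A \emph{tripartition} is a map $X\to\{1,2,3\}$ whose fibres are half-spaces; it is even. If $V$ is a finite group of exponent two, a map $X\to V$ is \emph{linear} if its composite with every character of $V$ lies in $G$. A subset $T$ of $X$ is \emph{flat} if $xyz\in X$ for all $x,y,z\in T$.

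For $\alpha\in\widehat G$ we set $X_\alpha=X\cap\alpha X$, and we call $\alpha$ a \emph{translation} if $X_\alpha=X$. If $\gamma$ is a translation, then the quadruples $(x,\gamma x,y,\gamma y)$ show that an even map either is $\gamma$-invariant, or takes exactly two values, which $\gamma$ exchanges.

\subsection{Relevant results on spaces of orderings}

\begin{itemize}
\item[(F1)] If $z\in\widehat G\setminus X$ and $z(-1)=-1$, then $z(g)=z(g')=-1$ for some $g,g'$ with $N(g)\cap N(g')=\emptyset$. This is one of the axioms.
\item[(F2)] A finite space with more than one point either is a direct sum of two subspaces, or has a translation $\gamma\neq1$ \cite{Mar79}. In a direct sum, a quadruple with distinct entries lies in one summand. If $\Gamma$ is a group of translations, then $X/\Gamma$ is a space of orderings, and $X$ is its full inverse image in $\widehat G$.
\item[(F3)] A continuous function $X\to\pmo$ with product $1$ on every quadruple lies in $G$ \cite{Mar80a}.
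\item[(F4)] A clopen set $S$ is basic if no quadruple has exactly three entries in $S$. A basic set $S$ is $k$-basic ($k\ge1$) if $|F|\le2^k|S\cap F|$ for every finite fan $F$ meeting $S$ \cite[Chapter IV, \S7]{ABR96}.
\item[(F5)] Two disjoint \emph{clopen} sets are separated by a half-space if their traces on every finite subspace are \cite[Theorem IV.7.12]{ABR96}.
\item[(F6)] Let $c\in G\setminus\pmo$. If neither $N(c)$ nor $N(-c)$ properly contains a non-empty half-space, then $X$ has a translation $\delta$ with $\delta(c)=-1$. This is the theorem on the basic part of an abstract Witt ring \cite[Chapter 5]{Mar80b}.
\end{itemize}

If $x,y,z\in X$ and $xyz\notin X$, then (F1) gives disjoint half-spaces that each contain an odd number of these points. Hence \emph{some tripartition takes three values on $\{x,y,z\}$}.

\section{Divisors on a space of orderings}\label{sec:div}

\begin{defi}
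Let $\Lambda$ be a finite group of exponent two. A \emph{divisor} with values in $\Lambda$ is a locally constant map $D:X\times X\to\Lambda$ such that, for every quadruple,
\[D(x_1,x_2)=D(x_3,x_4)\quad\text{and}\quad D(x_1,x_2)D(x_2,x_3)=D(x_1,x_3).\]
Unless otherwise specified, $\Lambda=\pmo$.
\end{defi}

A divisor is a continuous function of the product $xy$ on the compact set $XX\subseteq\widehat G$, and we also write $D(xy)$. It is a cocycle on every flat set. A linear map $g:X\to\Lambda$ gives a divisor $dg(x,y)=g(x)g(y)$.

Call $\alpha,\beta\in XX$ \emph{compatible} if $x,\alpha x,\beta x,\alpha\beta x\in X$ for some $x$.

\begin{lem}\label{lem:nested}
The elements $\alpha$ and $\beta$ are compatible if, and only if, one of $X_\alpha$ and $X_\beta$ contains the other.
\end{lem}

\begin{proof}
If $X_\alpha\subseteq X_\beta$, any $x\in X_\alpha$ will do. A counterexample to the converse involves finitely many points, so we may assume that $X$ is finite and that $1,\alpha,\beta$ are distinct. We argue by induction using (F2). In a direct sum, both $X_\alpha$ and $X_\beta$ lie in the summand containing $x$. If $\gamma$ is a translation, then they are the inverse images of the corresponding subsets of $X/\langle\gamma\rangle$.
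\end{proof}

Let $\chi$ be a divisor. We call $\alpha\in XX$ \emph{odd} if $\chi(\alpha)=-1$. The set $\Gamma_\alpha=\{\beta:X_\alpha\subseteq X_\beta\}$ is the stabiliser of $X_\alpha$ in $\widehat G$. Its elements are pairwise compatible, so the corresponding sets $X_\beta$ form a chain. If $\alpha$ is odd, then by compactness there is a largest set $X_\delta$ with $\delta\in\Gamma_\alpha$ odd. We call it the \emph{wall} of $\alpha$. By Lemma \ref{lem:nested}, two odd elements have the same wall if, and only if, some odd element is compatible with both. This relation is closed, so the walls form a compact Hausdorff quotient $\Omega_\chi$ of the set of odd elements.

The walls contained in an open subset of $X$ form an open subset of $\Omega_\chi$. If $T$ is flat, then all odd elements of $TT$ have the same wall, and this wall contains $T$. Indeed, $xy$ and $xz$ are compatible for $x,y,z\in T$, and $\chi$ is a coboundary on $T$.

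\begin{theo}\label{theo:boolean}
The space $\Omega_\chi$ is totally disconnected.
\end{theo}

\begin{proof}
Let $C\subseteq\Omega_\chi$ be a compact connected set with more than one point.

Assume first that $\chi=dc$ with $c\in G$, and let $Y$ be the subspace generated by the walls in $C$. Let $g\in G$ satisfy $N(g)\cap Y\subseteq N(c)$. On a wall $X_\delta\in C$, the element $\delta$ exchanges $N(c)$ and $N(-c)$. Hence $g$ equals $1$ or $c$ on this wall, according to the value of $\alpha(g)$ for any odd $\alpha$ with this wall. This value is continuous on $C$, hence constant, so $g|_Y\in\{1,c\}$. The same applies to $-c$. By (F6), we have $Y\subseteq X_\delta$ for some odd $\delta$. Then all walls in $C$ equal $X_\delta$, a contradiction.

In general, $\chi$ factors through a finite quotient $\pi:\widehat G\to V$. It is a character on every finite subgroup $\Gamma$ that has a coset in $X$. For a subgroup $W$ of $V$, let $A_W$ be the compact set of odd elements of those $\Gamma$ that $\pi$ maps isomorphically onto $W$, and let $\Omega_W$ be its image in $\Omega_\chi$. These finitely many closed sets cover $\Omega_\chi$. Every non-empty open subset of $C$ contains a compact connected set with more than one point. We may therefore shrink $C$ so that each $\Omega_W$ contains $C$ or misses it.

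Take $W$ maximal with $C\subseteq\Omega_W$, and take $c\in G$ factoring through $\pi$ and agreeing with $\chi$ on $W$. Let $\alpha\in A_W$ lie over $C$, with $\alpha\in\Gamma$ as above. If $\beta\in\Gamma_\alpha$, then $\Gamma\langle\beta\rangle$ has a coset in $X$, so $\pi(\beta)\in W$ by maximality. Thus $\chi=dc$ on $\Gamma_\alpha$, and $\alpha$ has the same wall for $\chi$ and for $dc$. It follows that $C$ embeds in $\Omega_{dc}$, contradicting the first case.
\end{proof}

The following corollary supplies the exceptional divisor of a blow-up.

\begin{cor}\label{cor:split}
For $i=1,2$, let $D_i$ be a divisor and let $U_i\subseteq X$ be a closed set such that $D_i=1$ on $U_i\times X$. Then there is a divisor $E$, equal to $1$ on $(U_1\cup U_2)\times X$, which coincides with $D_1$ or with $D_2$ on each flat set.
\end{cor}

\begin{proof}
Set $\chi=D_1D_2$. Let $\Omega_i\subseteq\Omega_\chi$ be the closed set of walls meeting $U_i$. If $X_\delta\in\Omega_i$ with $\delta$ odd, then $D_i(\delta)=1$. Hence $\Omega_1$ and $\Omega_2$ are disjoint. By Theorem \ref{theo:boolean} there is a clopen partition $\Omega_\chi=\Omega_1'\sqcup\Omega_2'$ with $\Omega_i\subseteq\Omega_i'$. Put $E(\alpha)=D_i(\alpha)$ if $\alpha$ is odd with wall in $\Omega_i'$, and $E(\alpha)=D_1(\alpha)=D_2(\alpha)$ if $\alpha$ is not odd. Then $E$ is continuous and equals $D_1$ or $D_2$ on each flat set, so it is a divisor. It equals $D_i$, hence $1$, on $U_i\times X$.
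\end{proof}

\section{Approximately even maps}\label{sec:even}

\begin{defi}
Let $\Lambda$ act by isometries on a metric space $K$ and let $D$ be a divisor with values in $\Lambda$. A map $\phi:X\to K$ is \emph{$\eps$-even for $D$} if every quadruple can be split into two pairs $\{x,y\}$, called \emph{close pairs}, that satisfy $d(\phi(x),D(x,y)\phi(y))\le\eps$. We omit $D$ when it is trivial.
\end{defi}

\subsection{Separation}

\begin{lem}\label{lem:sep}
Let $H$ be a half-space and let $A_1\subseteq\dots\subseteq A_4$ and $B_1\subseteq\dots\subseteq B_4$ be subsets of $X$, with $A_1,B_1$ clopen and $H,A_4,B_4$ pairwise disjoint. Assume that, for $j\le3$, every quadruple meeting $A_j$ and $B_j$ has two entries in $A_{j+1}$ and two in $B_{j+1}$. Then some half-space contains $H\cup A_1$ and misses $B_1$.
\end{lem}

\begin{proof}
By (F5) we may assume that $X$ is finite. Let $\Gamma$ be a group of translations with $\Gamma H=H$ and $\Gamma A_1\subseteq A_2$. We show by induction on $|X/\Gamma|$ that there is a $\Gamma$-invariant solution. If $A_1$ is empty, take $H$; if $B_1$ is empty, take $X$. Otherwise $X/\Gamma$ is not a point. If it is a direct sum, treat the inverse images of the summands separately.

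In the remaining case, $\Gamma$ lies strictly in a group $\Gamma'$ of translations. For $\gamma\in\Gamma'$, $x\in A_1$ and $y\in B_1$, the quadruple $(x,\gamma x,y,\gamma y)$ shows that $\gamma x\in A_2\cup B_2$. If $\Gamma'A_1\subseteq A_2$, then no element of $\Gamma'$ exchanges $H$ with its complement, and we apply the induction hypothesis to $\Gamma'$. If $\gamma x\in B_2$ for some such $\gamma$ and $x$, then the quadruples $(x,\gamma x,z,\gamma z)$ show that $X=A_3\cup B_3$. So $H$ is empty and every quadruple has an even number of entries in $A_3$. By (F3), $A_3$ is a half-space. It is $\Gamma$-invariant because it contains $\Gamma x$.
\end{proof}

\begin{cor}\label{cor:sign}
Let $u:X\to\Rb$ be locally constant and let $\eps>0$.
\begin{itemize}
\item[(i)] If $u$ is $\eps$-even and $c\in\Rb$, then some half-space lies between $\{u\le c\}$ and $\{u<c+8\eps\}$.
\item[(ii)] If $u$ is $\eps$-even for a divisor with values in $\pmo$, then $gu>-9\eps$ for some $g\in G$.
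\end{itemize}
\end{cor}

\begin{proof}
For (i), take $H=\emptyset$, $A_j=\{u\le c+(j-1)\eps\}$ and $B_j=\{u\ge c+(9-j)\eps\}$. For (ii), apply (i) to $|u|$ to get a half-space $Y$ between $\{|u|\ge9\eps\}$ and $\{|u|>\eps\}$. The sign of $u$ has product $1$ on the quadruples of $Y$, so by (F3) it agrees on $Y$ with some $g\in G$.
\end{proof}

\subsection{Construction of even maps}

Let $u$ be a continuous even map from $X$ to a metric space, let $r\in\{2,3\}$ and let $\eps>0$. We define a closed symmetric relation $R(u,r,\eps)$ on $X$. The points $x,x'$ are related if $x=x'$, or if $u(x)=u(x')$ and $u(X_{xx'})$ contains $r$ points at mutual distances $\ge\eps$. For a tripartition $p$ we only ask for $r$ distinct values, and write $R(p,r)$.

\begin{lem}\label{lem:rel}
Let $R$ be a finite union of such relations and set $\Ec=R\circ R\circ R$.
\begin{itemize}
\item[(i)] The relation $\Ec$ is a closed equivalence relation.
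\item[(ii)] Let $H$ be a half-space with saturation $\Ec(H)$, and let $B$ be a saturated set disjoint from $H$. A quadruple that meets $\Ec(H)\setminus H$ and $B$ has two entries in each.
\item[(iii)] Let $p$ be a tripartition. If every $u$ that occurs with $r=2$ is invariant under $R(p,3)$, then $p$ omits a value on each class of $\Ec$.
\end{itemize}
\end{lem}

\begin{proof}
Closedness follows from compactness. The relation defined on a subspace is contained in $R$, and any two related points are related in a finite subspace. We may thus assume that $X$ is finite, and we use (F2). In a direct sum, $R$ is the union of the relations of the summands, because $|X_{xx'}|>2$ when $x\ne x'$ are related. The three statements then follow by induction.

Let $\gamma\ne1$ be a translation. Discard each $R(u,r,\eps)$ for which $u(X)$ does not contain $r$ points at mutual distances $\ge\eps$, as it is the diagonal. If nothing remains we are done. Suppose that all remaining $u$ are $\gamma$-invariant. Then $R$ is the inverse image of the relation on $X/\langle\gamma\rangle$. In (ii), either $H$ is invariant or $B$ is empty. In (iii), either $p$ is invariant or it takes only two values. We conclude by induction.

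Suppose finally that some remaining $u$ is not invariant. Then $r=2$, the map $u$ has two fibres, exchanged by $\gamma$, and any two points of a fibre are related. So $\Ec$ is $X\times X$ or has these fibres as its classes, which proves (i). If $H$ and $B$ are non-empty in (ii), then $H$ lies in a fibre. Hence $\gamma H=X\setminus H$, so $H$ is this fibre and $\Ec(H)=H$. If $p$ took three values on $X$ in (iii), then $R(p,3)$ would relate $x$ to $\gamma x$, contrary to the hypothesis on $u$.
\end{proof}

\begin{lem}\label{lem:urysohn}
Let $H$ be a half-space and let $B$ be a closed $\Ec$-saturated set disjoint from $H$. Then there is a continuous, even, $\Ec$-invariant map $u:X\to[0,1]$ equal to $0$ on $\Ec(H)$ and to $1$ on $B$.
\end{lem}

\begin{proof}
Choose disjoint clopen neighbourhoods $A_4$ of the closed set $\Ec(H)\setminus H$ and $B_4$ of $B$, both missing $H$. By Lemma \ref{lem:rel} (ii) and compactness, we can choose successively smaller clopen neighbourhoods $A_j$ and $B_j$ that satisfy the hypothesis of Lemma \ref{lem:sep}. Thus some half-space $H_1$ contains $\Ec(H)$ and misses $B$. Set $H_0=H$.

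Write $H'\Subset H''$ if $\Ec(H')\subseteq H''$. Applying what precedes to $H'$ and $\Ec(X\setminus H'')$, we can insert a half-space between any two half-spaces $H'\Subset H''$. We obtain half-spaces $H_t$ for dyadic $t\in[0,1]$, with $H_t\Subset H_{t'}$ for $t<t'$. Let $u(x)$ be the infimum of $\{t:x\in H_t\}\cup\{1\}$. This map is continuous and invariant. It is even because each $H_t$ contains an even number of the entries of each quadruple.
\end{proof}

Let $\Tb$ be the boundary of a triangle, with closed sides $\Tb_1,\Tb_2,\Tb_3$. Products carry the supremum metric.

\begin{prop}\label{prop:psi}
Let $p_1,\dots,p_r$ be tripartitions and let $\eps>0$. There is a continuous $\eps$-even map $\psi:X\to\Tb^r$ with $\psi_j(x)\in\Tb_{p_j(x)}$ for all $x$ and $j$.
\end{prop}

\begin{proof}
We construct even maps $\psi_j$ successively. Let $\Ec$ be generated by the $R(\psi_i,2,\eps)$ for $i<j$, by $R(p_j,2)$ and by all the $R(p_l,3)$. The map $\psi_j$ will be $\Ec$-invariant. Since the same holds at the earlier stages, Lemma \ref{lem:rel} (iii) shows that the sets $Z_c=\Ec(p_j^{-1}(c))$ have empty triple intersection.

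Lemma \ref{lem:urysohn}, applied to $p_j^{-1}(2)$ and $Z_1\cap Z_3$, gives an even invariant map $u_1:X\to\Tb_1$ that sends $Z_1\cap Z_2$ to $\Tb_1\cap\Tb_2$ and $Z_1\cap Z_3$ to $\Tb_1\cap\Tb_3$. Define $u_2$ and $u_3$ likewise, and set $\psi_j=u_c$ on $Z_c$. On a quadruple where $p_j$ is constant, $\psi_j$ equals some $u_c$. Any other quadruple consists of two pairs related by $R(p_j,2)$. So $\psi_j$ is even.

Given a quadruple, let $i$ be the first index for which its image under $\psi_i$ has diameter $\ge\eps$; if there is none, any splitting will do. The two pairs on which $\psi_i$ is constant are related by $R(\psi_i,2,\eps)$. All later $\psi_j$ are therefore constant on them, and they are close pairs for $\psi$.
\end{proof}

\begin{theo}\label{theo:selection}
Let $\Lambda$ act by isometries on a metric space $K$ and let $D$ be a divisor with values in $\Lambda$. Let $x\mapsto C_x$ be a locally constant family of subsets of $K$. Assume that $\bigcap_{y\in T}D(x,y)C_y$ is contractible (in particular non-empty) whenever $T$ is finite and flat and $x\in T$. Then for every $\eps>0$ there is a locally constant map $\phi:X\to K$, $\eps$-even for $D$, with $\phi(x)\in C_x$ for all $x$.
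\end{theo}

\begin{proof}
Partition $X$ into finitely many clopen \emph{atoms} such that $C_x$ and $D(x,y)$ depend only on the atoms of $x$ and $y$. If a set of atoms has no flat system of representatives, then on each system of representatives some tripartition takes three values. By compactness there are tripartitions $p_1,\dots,p_r$ with the following property: a set on which every $p_j$ omits a value meets the same atoms as some finite flat set.

Set $\Pi_x=\prod_j\Tb_{p_j(x)}$. For a closed cell $\sigma$ of $\Tb^r$, every $p_j$ omits a value on $X(\sigma)=\{x:\sigma\subseteq\Pi_x\}$. So $D$ is a cocycle on $X(\sigma)$, and $\bigcap_{y\in X(\sigma)}D(x,y)C_y$ is contractible for $x\in X(\sigma)$.

By induction on cells we construct continuous maps $\Phi_x:\Pi_x\to C_x$, locally constant in $x$, with $\Phi_x=D(x,y)\Phi_y$ on $\Pi_x\cap\Pi_y$. To treat $\sigma$, choose $x\in X(\sigma)$. The map $\Phi_x$ sends $\partial\sigma$ into the contractible intersection above, so it extends to $\sigma$ with values in that intersection. This determines $\Phi_y$ on $\sigma$ for all $y\in X(\sigma)$.

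Take $\psi$ as in Proposition \ref{prop:psi}, with a small parameter. If $\psi(x)$ and $\psi(y)$ are close, then both are close to a point of $\Pi_x\cap\Pi_y$. By uniform continuity, $x\mapsto\Phi_x(\psi(x))$ is $\eps/2$-even for $D$. It remains to replace this map by one of its values on each member of a fine clopen partition.
\end{proof}

\section{Frames and their blow-ups}\label{sec:frames}

\subsection{General framework}

Maps between semialgebraic sets are continuous and semialgebraic in this section. We use triangulation and dimension theory as in \cite{BCR98}.

\begin{defi}
Let $V$ be a finite group of exponent two. A \emph{frame} over $V$ consists of:
\begin{itemize}
\item a compact semialgebraic set $K$ with a free action of $\Lambda=\pmo^I$, where $I$ is finite, and an invariant metric;
\item functions $s_i:K\to\Rb$ for $i\in I$, with $s_i(\gamma m)=\gamma_is_i(m)$;
\item a homomorphism $v:\Lambda\to V$ and a locally constant map $a:K\to V$, with $a(\gamma m)=v(\gamma)a(m)$.
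\end{itemize}
We set $K^+=\{m:s_i(m)\ge0\text{ for all }i\}$. An \emph{$\eps$-section} is a locally constant map $\phi:X\to K^+$ that is $\eps$-even in $K$ for some divisor with values in $\Lambda$. The frame \emph{carries} a map $f:X\to V$ if for every $\eps>0$ it has an $\eps$-section with $a\phi=f$.
\end{defi}

We write $e_i$ for the generators of $\Lambda$. Let $\{x,y\}$ be a close pair for an $\eps$-section $\phi$ with divisor $D$, where $\eps$ is small in terms of $K$. Then $a\phi(x)=v(D(x,y))a\phi(y)$, so $a\phi$ is linear by (F3). Moreover, if $D_i(x,y)=-1$, then $s_i\phi(x)$ is small, uniformly as $\eps\to0$.

\paragraph*{Enlargements.} Let $(m_t,m_t')_{t\in I'}$ be finitely many pairs of points of $K^+$. Set $\Lambda^\flat=\Lambda\times\pmo^{I'}$ and $v(e_t)=a(m_t)a(m_t')$. On $K\times\pmo^{I'}$, let $s_t$ be the $t$-th coordinate and extend $a$ equivariantly from $K\times\{1\}$. For each $t$, attach an edge $\ell_t$ from $(m_t,1)$ to $(m_t',e_t)$, together with a free orbit of translates of it. Extend the functions $s_i$ and $s_t$ affinely along the edges, and extend $a$ by constants. The resulting frame $K^\flat$ is an \emph{enlargement} of $K$.

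\paragraph*{Blow-ups.} Let $1,2\in I$ and $s=(s_1,s_2)$. The \emph{blow-up} of $K$ along these two indices is
\[K'=\{(m,y)\in K\times S^1:s(m)\in\Rb y\}.\]
It has one new index $0$. Its functions are $s_0'=\langle s,y\rangle$, $s_1'=y_1$, $s_2'=y_2$ and $s'_i=s_i$ otherwise, so that $s_i=s_0's_i'$ for $i=1,2$. An element $\gamma$ acts by $(m,y)\mapsto(\bar\gamma m,\gamma_1y_1,\gamma_2y_2)$, where $\bar\gamma_i=\gamma_0\gamma_i$ for $i=1,2$ and $\bar\gamma_i=\gamma_i$ otherwise. This action is free. The map $a$ is pulled back from $K$.

Neither operation enlarges the set $a(K^+)$. If two of the functions have no common zero, then the functions with the same indices have none after either operation. For enlargements, both remarks hold because the $s_i$ with $i\in I$ are non-negative on $\ell_t$: such a function vanishes at an interior point only if it vanishes at both ends.

\subsection{Lifting sections}

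\begin{theo}\label{theo:blowup}
Let $K$ be a frame and let $1,2\in I$. If $\eps$ is small enough and $\phi$ is an $\eps$-section, then $K$ has an enlargement, with $a(m_t),a(m_t')\in a\phi(X)$ for all $t$, whose blow-up along these indices carries $a\phi$.
\end{theo}

\begin{proof}
\emph{Step 1: simplicial approximation.} Triangulate $K/\Lambda$ compatibly with the zero sets of the $s_i$, lift to $K$ and take the barycentric subdivision. Then $K$ is a flag complex, and the sets $\{s_i\ge0\}$, $\{s_i\le0\}$ and $\{s_i=0\}$ are full subcomplexes. Every simplex has a \emph{first} vertex, at which $s_i$ vanishes as soon as it vanishes at some vertex of the simplex.

Choose $\eps$ so that barycentric coordinates vary by less than $1/(1+\dim K)$ over distances $\le20\eps$, and so that $d(m,\gamma m)>60\eps$ for $\gamma\ne1$. Let $\bar\phi(x)$ be a vertex at which $\phi(x)$ has its largest coordinate, chosen in terms of $\phi(x)$. It lies in every subcomplex that comes within $20\eps$ of $\phi(x)$. In particular $\bar\phi(x)\in K^+$ and $a\bar\phi=a\phi$.

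\emph{Step 2: the divisor of jumps.} Let $\bar d(x,y)$ be the distance between the orbits of $\phi(x)$ and $\phi(y)$. For $m$ in a finite $\eps$-net of $K$, let $r_m(x)$ be the distance from $\phi(x)$ to $\Lambda m$. Corollary \ref{cor:sign} (i) gives half-spaces
\[\{r_m\le\eps\}\subseteq H_m\subseteq\{r_m<9\eps\},\qquad\{r_m\ge19\eps\}\subseteq H_m'\subseteq\{r_m>11\eps\}.\]
Put $J(x,y)=-1$ if, for some $m$, one of $x,y$ lies in $H_m$ and the other in $H_m'$. Put $J(x,y)=1$ otherwise. Then $\bar d>2\eps$ where $J=-1$, and $\bar d<20\eps$ where $J=1$.

Consider the three splittings of a quadruple. Since $H_m$ and $H_m'$ each contain an even number of entries, $J$ has the same value on the two pairs of a splitting. For the same reason, if it is $-1$ on one splitting, then it is $-1$ on another. It is $1$ on the close pairs. Hence $J$ is a divisor.

If $J(x,y)=1$, let $D^0(x,y)$ be the unique $\gamma\in\Lambda$ with $d(\phi(x),\gamma\phi(y))<20\eps$. By the choice of $\eps$, the function $D^0$ is a cocycle on every set on which $J$ is trivial. It takes the same value on the two pairs of a splitting on which $J=1$. This is clear for the close pairs. For another splitting, $J$ is trivial on the whole quadruple and the cocycle identity applies. Finally, the vertices $\bar\phi(x)$ and $D^0(x,y)\bar\phi(y)$ span a simplex, and $D^0_i(x,y)=-1$ implies $s_i\bar\phi(x)=0$.

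\emph{Step 3: the enlargement.} Let $X_\delta$ be a wall of $J$, with $\delta$ odd, and let $x_0\in X_\delta$. Set $Z=\{x\in X_\delta:J(x_0,x)=1\}$, so that $X_\delta=Z\sqcup\delta Z$. For $x\in Z$, the pair $\{x_0,x\}$ must be close in the quadruple $(x_0,x,\delta x_0,\delta x)$. So $\bar d\le2\eps$ on $Z$. It follows that $J=1$ on $Z$ and on $\delta Z$, and that $J=-1$ between them.

Put $\lambda(x)=\lambda(\delta x)=D^0(x_0,x)$ for $x\in Z$. Then $D^0(x,y)=\lambda(x)\lambda(y)$ on each of the two halves. Hence, if $\lambda_i$ is not identically $1$, then $s_i\bar\phi$ vanishes on both halves.

Partition $X$ into clopen atoms on which $\phi$ and $J$ depend. Let $A$ and $A'$ be the unions of the atoms meeting $Z$ and $\delta Z$ respectively. These sets are disjoint. The function $\lambda$, extended so as to be constant on atoms, keeps the properties just listed on $A\cup A'$. By Theorem \ref{theo:boolean}, there is a finite clopen partition $(\Omega_t)_{t\in I'}$ of $\Omega_J$, with such data $(A_t,A_t',\lambda_t)$, for which all walls in $\Omega_t$ lie in $A_t\cup A_t'$.

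The vertices $\lambda_t(x)\bar\phi(x)$ for $x\in A_t$ span a simplex of $K^+$. Let $m_t$ be its first vertex, and define $m_t'$ likewise from $A_t'$. Then $a(m_t)$ and $a(m'_t)$ lie in $a\phi(X)$. Let $K^\flat$ be the corresponding enlargement.

Set $\lambda_t^\flat=\lambda_t$ on $A_t$ and $\lambda_t^\flat=e_t\lambda_t$ on $A_t'$. Define $D(x,y)=D^0(x,y)$ if $J(x,y)=1$, and $D(x,y)=\lambda_t^\flat(x)\lambda_t^\flat(y)$ if $xy$ is odd for $J$ with wall in $\Omega_t$. A quadruple on which $J$ is non-trivial lies in one wall, and $D$ is the coboundary of $\lambda_t^\flat$ on it. By Step 2, $D$ is therefore a divisor with values in $\Lambda^\flat$. For $i\in I$, the equality $D_i(x,y)=-1$ still implies $s_i\bar\phi(x)=0$.

\emph{Step 4: a family of subsets of $K^\flat$.} Identify $K$ with $K\times\{1\}$. For $x\in A_t\cup A_t'$, the edge $\lambda_t^\flat(x)\ell_t$ has one end in $K$, which lies in the closed star of $\bar\phi(x)$. The closed half of the edge containing this end lies in $(K^\flat)^+$. Let $C_x$ be the union of the closed star of $\bar\phi(x)$ in $K^+$ and of these half-edges, one for each $t$ with $x\in A_t\cup A_t'$. It is connected, so $a$ equals $a\phi(x)$ on it.

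Let $T$ be finite and flat, let $x\in T$ and set $C_T=\bigcap_{y\in T}D(x,y)C_y$. Let $I_0\subseteq I$ be a set of indices $i$ for which $s_i\bar\phi$ vanishes on $T$. We claim that
\begin{equation}\label{eq:contractible}
C_T\cap\{s_i=0\text{ for }i\in I_0\}\quad\text{is contractible.}
\end{equation}

Suppose that $J$ is trivial on $T$. Let $L$ be the full subcomplex of $K^+$ on which $s_i$ vanishes whenever $i\in I_0$ or $D_i$ is non-trivial on $T$. The vertices $D(x,y)\bar\phi(y)$ for $y\in T$ span a simplex of $L$. As $K$ is a flag complex, the set in (\ref{eq:contractible}) is the closed star of this simplex in $L$, with some half-edges attached by one end.

Suppose that $J$ is not trivial on $T$. Then $T$ lies in a wall belonging to some $\Omega_t$, and it meets both $A_t$ and $A_t'$. The set $C_T$ is reduced to the midpoint of $\lambda_t^\flat(x)\ell_t$. For $i\in I_0$, the function $s_i$ vanishes at the first vertices $m_t$ and $m_t'$, hence at this midpoint. This proves (\ref{eq:contractible}).

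\emph{Step 5: the blow-up.} Corollary \ref{cor:split}, with $U_i=\{s_i\bar\phi\ne0\}$, gives a divisor $E$. Set $D_0'=E$, $D_i'=ED_i$ for $i=1,2$, and $D_i'=D_i$ otherwise. Let $K'$ be the blow-up of $K^\flat$ and let $C_x'$ be the inverse image of $C_x$ in $(K')^+$. Then $\bigcap_{y\in T}D'(x,y)C_y'$ consists of the points of $(K')^+$ over $C_T$ at which $s_i'=0$ whenever $D_i'$ is non-trivial on $T$.

One of $D_1'$ and $D_2'$ is trivial on $T$. So this set maps onto the set in (\ref{eq:contractible}), where $I_0$ consists of those $i\in\{1,2\}$ for which $E$ or $D_i'$ is non-trivial on $T$. These indices do satisfy $s_i\bar\phi=0$ on $T$. The fibres are points or quarter circles. A surjection of compact semialgebraic sets with contractible fibres is a homotopy equivalence \cite{Sma57}. Theorem \ref{theo:selection} thus applies to $D'$ and $(C_x')$, and it shows that $K'$ carries $a\phi$.
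\end{proof}

\begin{cor}\label{cor:initial}
Every linear map $f:X\to V$ is carried by a frame with $a(K^+)\subseteq f(X)$.
\end{cor}

\begin{proof}
Extend $f$ to a homomorphism on $\widehat G$. By (F1) and compactness, there are pairs $(g_j,g_j')_{j\le r}$, with $N(g_j)\cap N(g_j')=\emptyset$, that have the following property. If $z(-1)=-1$ and $z$ is not negative on both members of any pair, then $f(z)\in f(X)$. We include the pairs $(g,1)$ for the coordinates $g$ of $f$. Let $f_1=(g_j,g_j')_j:X\to V_1=\pmo^{2r}$, and let $S=\{w_1,w_2,w_3\}$ be $\pmo^2$ without $(-1,-1)$. It suffices to carry $f_1$ by a frame for which $a(K^+)$ lies in $S^r$ and in the coset generated by $f_1(X)$.

Let $\Lambda=\pmo^3$ have generators $e_{12},e_{13},e_{23}$. Consider the graph with vertex set $\Lambda\times\{1,2,3\}$ and edges joining $(\gamma,b)$ to $(\gamma e_{bc},c)$ for $b\neq c$. Put $s_i(\gamma,b)=\gamma_i$, extended affinely, and put $v(e_{bc})=w_bw_c$ and $a(\gamma,b)=v(\gamma)w_b$. This is a frame. Its positive part is the disjoint union of three sets $C_b$, where $C_b$ consists of the two half-edges at $(1,b)$. Moreover $C_b\cap e_{bc}C_c$ is a point.

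Each pair $(g_j,g_j')$ defines a tripartition $p_j$, and hence a divisor $e_{p_j(x)p_j(y)}$, where $e_{bb}=1$. A tripartition omits a value on every flat set. By Theorem \ref{theo:selection}, the product $K$ of $r$ copies of our frame carries $f_1$. It satisfies $a(K^+)=S^r$.

We now impose, one at a time, the equations $\mu=c$ that hold on $f_1(X)$, where $\mu$ is a character of $V_1$ and $c=\pm1$. Let $I_\mu=\{i:\mu v(e_i)=-1\}$. Apply Theorem \ref{theo:blowup} successively to all pairs of indices in $I_\mu$. No new index belongs to $I_\mu$, and in the end the $s_i$ for $i\in I_\mu$ have pairwise disjoint zero sets.

Take an $\eps$-section with $a\phi=f_1$ and $\eps$ small. On a close pair, $\prod_{i\in I_\mu}D_i=1$ and at most one factor is $-1$, so all factors are $1$. We may therefore delete the indices in $I_\mu$ and replace $K$ by $\{\mu a=c,\ s_i\ge0\text{ for }i\in I_\mu\}$. The new frame still carries $f_1$.
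\end{proof}

\subsection{Admissible frames}

Fix a linear map $f:X\to V$ and set $Q=f(X)$. A \emph{modification} of $f$ is a map that is joined to $f$ by a chain of linear maps $X\to Q$ in which the quotient of any two consecutive terms takes at most one value other than $1$.

Consider a frame over a product $V\times V'$ and write $a_V$ for the first component of $a$. The frame is \emph{admissible} if $a_V(K^+)\subseteq Q$ and if, for every $\eps>0$, it has an $\eps$-section $\phi$ for which $a_V\phi$ is a modification of $f$. By Theorem \ref{theo:blowup}, every admissible frame has an enlargement whose blow-up along two given indices is admissible.

Let $w:K\to\Rb$ satisfy $w(\gamma m)=\chi(\gamma)w(m)$ for a character $\chi$ of $\Lambda$. We define a frame $K[w]=K\times\pmo$ with one new index. The action is $(\gamma,\gamma')(m,e)=(\gamma m,\chi(\gamma)\gamma'e)$, the new function is $ew(m)$, and $e$ is appended to $a$ as a new coordinate.

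\begin{lem}\label{lem:perturb}
Let $K$ be admissible. Then $K[w]$ is admissible. Moreover, $K$ remains admissible when the $s_i$ are replaced by sufficiently close functions $s_i'$ with the same equivariance.
\end{lem}

\begin{proof}
Let $\phi$ be an $\eps$-section with divisor $D$, as in the definition. By Corollary \ref{cor:sign} (ii), there is $g\in G$ with $g\cdot w\phi\ge-\eta$, where $\eta\to0$ with $\eps$. The map $(\phi,g)$ is $\eps$-even for $(D,\chi(D)dg)$ and takes values near $K[w]^+$. Replacing each value by a nearest point of $K[w]^+$ gives the required sections.

For the second statement, choose $\kappa>0$ such that $a_V\in Q$ wherever all $s_i\ge-\kappa$, and assume that $|s_i'-s_i|\le\kappa/2$. As before, find $g_i\in G$ with $g_i\cdot s_i'\phi\ge-\eta$, and view $g=(g_i)$ as a map to $\Lambda$. Then $g\phi$ is $\eps$-even for $D\cdot dg$ and takes values near the new positive part. If we apply the $g_i$ to $\phi$ one at a time, then all $s_i$ remain $\ge-\kappa$, provided that $\eta\le\kappa/2$. So $a_V(g\phi)$ is a modification of $f$, and we conclude in the same way.
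\end{proof}

Since $\Lambda$ acts freely, for each $i$ there are finitely many functions $u_{il}$, with the equivariance of $s_i$, that have no common zero. A \emph{generic perturbation} of $s_i$ is obtained by adding a small generic linear combination of them.

\section{The case of a rational function field}\label{sec:field}

In this section $M=\prod_{i\in I}\Pb^N_\Rb$, with homogeneous coordinates $y_i=(y_{i0},\dots,y_{iN})$, and $d=\dim M$. We set $\Delta_i=\{y_{i0}=0\}$, $\Delta=\bigcup_i\Delta_i$ and $\Delta_J=\bigcap_{i\in J}\Delta_i$ for $J\subseteq I$.

\subsection{Functions with constant residues}

Let $U\subseteq M(\Rb)$ be open and semialgebraic, and let $h$ be a regular function on $M(\Rb)$ with $\{h\ge0\}\subseteq U$. Let $\zeta:U\setminus\Delta\to\Zb/2$ be locally constant. It has a value at each ordering of $\Rb(M)$ with $h>0$. At a point of $U\cap\Delta_J$ that lies on no other $\Delta_i$, let $\zeta_J$ be the sum of the values of $\zeta$ on the $2^{|J|}$ adjacent orthants.

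\begin{prop}\label{prop:model}
Let $k\ge1$. Assume that $\zeta_J$ is a constant $c_J$ whenever $|J|=k$. Then, on the orderings of $\Rb(M)$ with $h>0$, the function $\zeta$ is a polynomial of degree $\le k$ in the signs of finitely many rational functions.
\end{prop}

We use the following form of the Nash--Tognoli theorem \cite[Theorem 2.8.4]{AK92}. Let $W\to Y$ be a smooth map from a closed manifold to a nonsingular real algebraic set. Assume that its unoriented bordism class is that of a regular map from a compact nonsingular real algebraic set. Then it can be approximated by regular maps from nonsingular algebraic models of $W$.

\begin{proof}
We work with real points and with chains mod $2$. Note that $\zeta_J=0$ for $|J|>k$.

\emph{Step 1: a cycle.} Triangulate $M(\Rb)$ compatibly with the $\Delta_i$, so finely that every simplex meeting $\{h\ge0\}$ lies in $U$. Let $C_J$ be the sum of the top-dimensional simplices of $\Delta_J$ that lie in $U$ and on which $\zeta_J=1$. On the simplices meeting $\{h\ge0\}$ we have $\partial C_J=\sum_{i\notin J}C_{J\cup\{i\}}$. In the space
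\[Y_0=\{(m,t,b)\in M(\Rb)\times\Pb^1(\Rb)^I\times\Rb:t_i=1\text{ or }m\in\Delta_i,\text{ for each }i\},\]
consider the $d$-cycle
\[Z=\partial(C\times[-1,1])+\sum_{|J|=k}c_J\,\Delta_J\times(\Pb^1)^J\times\{1\}^{I\setminus J}\times\{-1\},\qquad\text{where }C=\sum_JC_J\times[-1,1]^J\times\{1\}^{I\setminus J}.\]
Set $B=[0,2]^I\times[0,\infty)$. Every point of the support of $Z$ with $h(m)\ge0$ satisfies two open conditions:
\begin{itemize}
\item[(a)] if $(t,b)\in B$, then $b>0$ and all $t_i<2$;
\item[(b)] if $k$ of the $t_i$ vanish, then $b>0$ and the other $t_i$ lie in $(0,2)$.
\end{itemize}
Indeed, this is clear on $C\times\{1\}$. The faces $t_i=1$ cancel in $\partial C$, so on $\partial C\times[-1,1]$ some $t_i$ equals $-1$ and fewer than $k$ of them vanish. At $b=-1$, the terms of $C$ with $|J|=k$ cancel the part of the second sum where $t\in(-1,1)^J\times\{1\}^{I\setminus J}$, so again fewer than $k$ vanish.

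\emph{Step 2: algebraic approximation.} Let $Y$ be the set of tuples $(m,t,b,\sigma)$, where $\sigma_i$ lies in the fibre of $\Oc(\Delta_i)$ at $m$ and
\[y_{i0}(m)=\frac{2t_i}{1+t_i^2}\,\sigma_i\quad\text{for all }i.\]
It is a nonsingular real algebraic set. It contains $Y_0$ through $\sigma_i=y_{i0}(m)$, and on $Y$ the equality $t_i=0$ implies $m\in\Delta_i$. Let $O\subseteq Y$ be the open set where either $h<0$, or both (a) and (b) hold.

By Thom's theorem, the class of $Z$ is represented by a map from a closed manifold $W$ to the support of $Z$. By the Mayer--Vietoris and K\"unneth theorems, the homology of $Y_0$ is generated by products of projective spaces, algebraically embedded. These therefore generate the bordism of $Y_0$ over the unoriented bordism ring \cite[\S17]{CF64}, and that ring has algebraic generators. After approximation we may thus assume that $W$ is a compact nonsingular real algebraic set, with a regular map $(m,t,b,\sigma):W\to O$ that represents the class of $Z$ in $O$.

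Let $U'=\{h>0\}\setminus\Delta$. No $t_i$ vanishes over $U'$. By (a), the condition $(t,b)\in B$ therefore defines a clopen subset of the part of $O$ over $U'$. Project this subset to $U'$ and send the rest of $O$ to infinity. We obtain a continuous map from $O$ to the one-point compactification of $U'$. The image of $Z$ has local degree $\zeta$, hence so does the image of $W$. Thus a generic point of $U'$ has $\zeta$ inverse images, mod $2$, in the subset
\[S=\{b>0,\ 0<t_i<2\text{ for all }i\}\subseteq W.\]

\emph{Step 3: the transfer.} Let $L$ be the function field of an irreducible component of $W$ that dominates $M$. We claim that $S$ defines a $k$-basic subset of the space of orderings of $L$ with $h>0$. This subset is basic. Let $F$ be a finite fan meeting it.

Each ordering has a centre in the compact set $W$. The centre map is even, since a regular function can have arbitrary signs at finitely many points. So either $F$ has one centre, or it consists of two parallel halves with one centre each. Let $F_1$ be the part of $F$ with centre $w_1$, chosen so as to meet $S$. By (a) and (b), the set $J=\{i:t_i(w_1)=0\}$ has at most $k$ elements, and $S\cap F_1$ is defined by $t_i>0$ for $i\in J$.

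The inequality of (F4) follows, unless $|J|=k$, the signs of these $t_i$ are independent on $F_1$, and there is a second half $F_2$, with centre $w_2$. In that case, for $i\in J$, both $t_i/(t_i-2)$ and $t_i/(t_i+1)$ change sign on $F_1$, hence on $F_2$. This forces $t_i(w_2)=0$. By (b), the set $S\cap F_2$ is then defined by the same $k$ inequalities, and $|F|=2^k|S\cap F|$. This proves the claim.

There is thus a $k$-fold Pfister form over $L$ with signature $2^k\mathbf 1_S$ where $h>0$. The Scharlau transfer for the trace of $L/\Rb(M)$ preserves the $k$-th power of the fundamental ideal \cite[Satz 3.3]{Ara75}. The signature of the transfer at an ordering is the sum of the signatures at its extensions, by Knebusch's trace formula \cite[Chapter 3]{Sch85}. Summing over the components of $W$ gives an element of $\mathrm I^k(\Rb(M))$. By Step 2 and Tarski's principle, its signature divided by $2^k$ equals $\zeta$ mod $2$ where $h>0$.
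\end{proof}

\subsection{A tower of blow-ups}

A \emph{model} is a smooth projective variety with a birational morphism to $M$, together with a finite family of smooth divisors $\Delta_i$, possibly empty or disconnected. We require simple normal crossings: local equations of the $\Delta_i$ through any point are part of a regular system of parameters. An integral combination of the $\Delta_i$ is \emph{monomial}, and so is a rational function with monomial divisor. We allow two operations on models.
\begin{itemize}
\item[(A)] Blow up $\Delta_i\cap\Delta_j$. The new family consists of the strict transforms and the exceptional divisor.
\item[(B)] Append to the family a divisor $\mathrm{div}(p)-\sum n_i\Delta_i$, with $p\in\Rb(M)^\times$, provided that the result is a model.
\end{itemize}

\begin{prop}\label{prop:tower}
Any finite subset of $\Rb(M)^\times$ becomes monomial after finitely many operations \emph{(A)} and \emph{(B)}, starting from $(M,(\Delta_i))$.
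\end{prop}

\begin{proof}
Let $|\cdot|$ range over the absolute values of $\Rb(M)$ given by divisorial valuations. Every point of a model is the centre of one of them. For a divisor $A$, let $|A|$ be the absolute value of a local equation of $A$ at the centre.

Operations (A) can make the positive and negative parts of any $\sum n_i\Delta_i$ disjoint. Indeed, among the intersecting pairs with $n_i>0>n_j$, blow up one with $n_i-n_j$ maximal. The new coefficient $n_i+n_j$ lies strictly between $n_j$ and $n_i$, so every new pair has a smaller difference, and the process stops. Consequently, any expression built from absolute values of monomial functions by $\max$ and $\min$ becomes $|A|$ for a monomial divisor $A$, after operations (A).

First append the coordinate hyperplanes. Then the logarithmic cotangent bundle is generated by the $d\log t_l$, where $t_1,\dots,t_d$ are the affine coordinates. Operation (A) pulls this bundle back, and operation (B) adds the generator $d\log p$. We prove the proposition for subsets of $\Rb(t_1,\dots,t_l)$ by induction on $l$, using in (B) only functions from this field.

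Set $t=t_l$ and $k_0=\Rb(t_1,\dots,t_{l-1})$. We may assume that the subset lies in $k_0[t]$ and contains $t$. We may also assume that it is closed under taking non-zero derivatives and non-zero Euclidean remainders; this closure is finite, by descending induction on the degree. The constants are made monomial by induction, and $t$ is monomial already. We treat the other elements in order of increasing degree.

Let $p$ be the next element and let $q$ range over the non-constant earlier ones. Let $r_q$ be the remainder of $p$ modulo $q$. Extend $|\cdot|$ to an algebraic closure. For $c>0$, the supremum of $|g|$ on the closed disc of radius $c$ around $t$ is $\|g\|_c=\max_jc^j|g^{(j)}(t)|$, for every $g\in k_0[t]$. The residue characteristic being zero, we have
\begin{equation}\label{eq:gauss}
\|g\|_c=\max\bigl(|g(z)|,\,c\|g'\|_c\bigr)\quad\text{for every $z$ in this disc.}
\end{equation}

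Let $\rho$ be the least distance from $t$ to a root of some $q$. Every earlier polynomial $g$ satisfies $\|g\|_\rho=|g(t)|$. Set $\rho_q=|q(t)/q'(t)|$. The polynomial $q$ has a root $z$ within $\rho_q$ of $t$, so $\rho_q\ge\rho$. By (\ref{eq:gauss}), equality holds if $q$ has a root within $\rho$ of $t$. Hence $\rho=\min_q\rho_q$. We claim that
\begin{equation}\label{eq:minmax}
\max\bigl(|p(t)|,\rho|p'(t)|\bigr)=\|p\|_\rho=\min_q\max\bigl(\|r_q\|_{\rho_q},\,\rho_q\|p'\|_{\rho_q}\bigr).
\end{equation}
The first equality is (\ref{eq:gauss}). Since $p(z)=r_q(z)$, the same formula shows that each term of the minimum is at least $\|p\|_{\rho_q}\ge\|p\|_\rho$. Now take $q$ of least degree among those with a root $z$ within $\rho$ of $t$. Then $r_q$ is zero or has no root in that disc, so $\|r_q\|_\rho=|p(z)|$. The term of this $q$ is thus $\|p\|_\rho$, which proves the claim.

The right-hand side of (\ref{eq:minmax}) involves only monomial functions. After operations (A), there are therefore monomial divisors, with local equations $u$ and $w$, such that $|u|=\rho$ and $|w|=\|p\|_\rho$ for every absolute value. Then $p/w$, $up'/w$ and all the $uq'/q$ are regular. In view of our generators of the logarithmic cotangent bundle, the vector field $\theta=u\,\partial/\partial t$ is regular and tangent to every $\Delta_i$. So $\theta w/w$ is regular.

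At a zero of $p/w$, the function $up'/w$ is a unit by (\ref{eq:minmax}). Hence $\theta(p/w)=up'/w-(p/w)\,\theta w/w$ is a unit there. Thus the divisor defined by $p/w$ is smooth and transverse to all intersections of the $\Delta_i$. We append it by operation (B).
\end{proof}

\section{The representation theorem modulo powers of two}\label{sec:main}

\subsection{From the function field to the space of orderings}

\begin{prop}\label{prop:transfer}
Let $f:X\to V=\pmo^r$ be linear and set $Q=f(X)$. There exist $M$, $U$ and $h$ as in Section \ref{sec:field}, and $p_1,\dots,p_r\in\Rb(M)^\times$, with the following properties.
\begin{itemize}
\item[(i)] Locally on $U$, each $p_j$ is a unit times a Laurent monomial in equations of the $\Delta_i$. On $U\setminus\Delta$, the vector of signs of $p=(p_j)$ lies in $Q$.
\item[(ii)] Let $u_1,\dots,u_l\in\Rb(M)^\times$, and let $\Sigma\subseteq V\times\pmo^l$ be the set of sign vectors of $(p,u)$ at the orderings with $h>0$. There are an admissible frame $K$ over $V\times\pmo^l$ and a closed invariant set $C\subseteq K$ with $a(K^+\setminus C)\subseteq\Sigma$. At most two of the $s_i$ vanish at any point of $C$, and two vanish at only finitely many points of $C$.
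\end{itemize}
\end{prop}

\begin{proof}
Let $K$ be the frame of Corollary \ref{cor:initial}. We may assume that $I\ne\emptyset$. Normalise the vector formed by $s_i$ and by the products of the $u_{il}$ with finitely many invariant functions that include $1$ and separate orbits. This gives maps $y_i:K\to S^N$ that together embed $K$ equivariantly in $\prod_iS^N$. The coordinate $y_{i0}$ has the sign of $s_i$.

By the Weierstrass theorem and averaging, the $j$-th coordinate of $a$ is the sign on $K$ of a polynomial $P_j$ that is even or odd in each $y_i$. Using $\|y_i\|^2=1$, we make $P_j$ homogeneous in each $y_i$. Let $p_j$ be its quotient by the appropriate monomial in the $y_{i0}$. A point near $K$ with all $y_{i0}>0$ is near $K^+$. So (i) holds on a neighbourhood $U$ of the image of $K$ in $M(\Rb)$. Choose $h$ positive on this image and negative outside $U$.

We now follow the tower of Proposition \ref{prop:tower} for $u_1,\dots,u_l$. Appending empty divisors, we may assume that each $u_j$ is used in an operation (B). To each model $M'$ in the tower we attach an admissible frame $K$, whose indices include those of the model, together with:
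\begin{itemize}
\item a closed invariant subset $K^g$ with $\dim(K\setminus K^g)\le2$;
\item an invariant map $\pi:K^g\to M'(\Rb)$ with $h\pi>0$;
\item nowhere vanishing sections $\xi_i$ of $\pi^*\Oc(\Delta_i)$, with $\xi_i(\gamma m)=\gamma_i\xi_i(m)$, such that the canonical section of $\Oc(\Delta_i)$ pulls back to $s_i\xi_i$.
\end{itemize}
All these data are semialgebraic. For $m\in K^g\cap K^+$, the vectors $\xi_i(m)$ single out a local orthant at $\pi(m)$, namely the one on which the canonical sections are positive. The coordinates of $a$ correspond to the $p_j$ and to the functions used so far in operations (B). We require that $a(m)$ be the vector of their signs on this orthant. The frame above has these properties for $M$, with $K^g=K$.

Consider operation (B). The function used there is a regular section of $\Oc(-\sum n_i\Delta_i)$. Write its pullback as $w\bigotimes\xi_i^{-n_i}$. Extend $w$ to $K$ by the semialgebraic Tietze theorem, and make the extension equivariant by averaging. We take the frame $K[w]$, which is admissible by Lemma \ref{lem:perturb}. Its new section is $e\bigotimes\xi_i^{-n_i}$, and the new coordinate $e$ is the required sign.

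Consider operation (A), say along $\Delta_1\cap\Delta_2$. First add to $s_1$ a generic perturbation multiplied by an invariant function with zero set $K^g$. By a dimension count, the zeros of $s_1$ in $K\setminus K^g$ then have dimension $\le1$. The frame remains admissible by Lemma \ref{lem:perturb}. Next take an admissible blow-up of an enlargement, by Theorem \ref{theo:blowup}, and let the new $K^g$ be the inverse image of $K^g\times\pmo^{I'}$. Its complement has dimension $\le2$, since there the circle fibres lie over a set of dimension $\le1$.

The new model is the variety of lines in $\Oc(\Delta_1)\oplus\Oc(\Delta_2)$ that contain the canonical section, and the tautological line bundle is that of the exceptional divisor. Send $(m,y)$ to the line spanned by $\xi_0'=y_1\xi_1+y_2\xi_2$, and put $\xi_i'=\xi_i/\xi_0'$ for $i=1,2$. These data have the required properties, since the new orthant maps into the old one.

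At the end of the tower, keep only the coordinates of $a$ that correspond to $(p,u)$. Then $a(K^g\cap K^+)\subseteq\Sigma$. Let $C$ be the closure of $K\setminus K^g$, which has dimension $\le2$. Finally, perturb all the $s_i$ generically. The frame remains admissible, and the inclusion $a(K^g\cap K^+)\subseteq\Sigma$ persists by compactness. The assertions on zeros follow from a dimension count.
\end{proof}

\subsection{Proof of the main theorem}

An \emph{$n$-cube} in a group of exponent two is an affine map to it from $(\Zb/2)^n$. Every function with values in $\Zb/2$ has sum zero over a non-injective cube. So $\Loc_k(X)$ consists of the continuous functions with sum zero over all $(k+1)$-cubes in $X$.

\begin{theo}\label{theo:main}
For every space of orderings $X$ and every $k\ge0$, we have $\Pol_k(X)=\Loc_k(X)$.
\end{theo}

\begin{proof}
The inclusion $\Pol_k\subseteq\Loc_k$ and the case $k=0$ are clear, and the case $k=1$ is (F3). Let $k\ge2$, assume the theorem in degree $k-1$ for all spaces, and let $\zeta\in\Loc_k(X)$.

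\emph{Step 1: reduction to a finite quotient.} Extend $\zeta$ continuously to $\widehat G$. The $(k+1)$-cubes of $\widehat G$ over which its sum is non-zero form a compact set, and each of them has a vertex outside $X$. Hence there is a finite quotient $f:\widehat G\to V$, with $\zeta=\zeta_0f$, such that $\zeta_0$ has sum zero over every $(k+1)$-cube in $Q=f(X)$.

If $f'$ is a modification of $f$, then $\zeta_0f'+\zeta\in\Pol_k(X)$. To see this, let $f_1,f_2:X\to Q$ be linear, with $f_2=zf_1$ on a half-space $H$ for some $z\in V$, and $f_2=f_1$ elsewhere. The images under $f_1$ and $f_2$ of a $k$-cube in $H$ together form a $(k+1)$-cube in $Q$. So the restriction of $\zeta_0f_1+\zeta_0f_2$ to $H$ lies in $\Loc_{k-1}(H)=\Pol_{k-1}(H)$. As this function vanishes outside $H$, it lies in $\Pol_k(X)$.

\emph{Step 2: the error term.} Apply Proposition \ref{prop:transfer} to $f$ and consider $\zeta_0(\operatorname{sign}p)$ on $U\setminus\Delta$. Let $|J|=k$. By (i), the sign vectors on the orthants at two general points of $U\cap\Delta_J$ form two parallel $k$-cubes in $Q$. The sums of $\zeta_0$ over them therefore agree, and Proposition \ref{prop:model} applies. It gives $u_1,\dots,u_l$ and a polynomial function $\Xi:\pmo^l\to\Zb/2$ of degree $\le k$ such that
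\[\theta(z,z')=\zeta_0(z)+\Xi(z')\]
vanishes on $\Sigma$.

Take $K$ and $C$ as in (ii). Let $\phi$ be an $\eps$-section, with divisor $D$, for which $a_V\phi$ is a modification of $f$. Here $\eps$ is as small as we wish in terms of $K$. By Step 1, the function $\theta a\phi$ is congruent to $\zeta$ modulo $\Pol_k(X)$. In particular it lies in $\Loc_k(X)$, and it remains to show that it lies in $\Pol_k(X)$.

\emph{Step 3: the case $k\ge3$.} The support of $\theta a\phi$ is a union of fibres of the linear map $a\phi$ over points outside $\Sigma$. It suffices to show that such a fibre is $3$-basic. Let $F=\Gamma x$ be a finite fan, with $x$ in the fibre. Then $\phi(x)\in C$.

Let $\Gamma_0$ be the subgroup generated by those $\alpha\in\Gamma$ for which $d(\phi(x),D(\alpha)\phi(\alpha x))\le\eps$. For all $\alpha,\beta\in\Gamma$, one of $\alpha$, $\beta$, $\alpha\beta$ is such a generator. Hence $\Gamma_0$ has index $\le2$ in $\Gamma$. For a generator $\alpha$, the equality $D_i(\alpha)=-1$ forces $s_i\phi(x)$ to be small, and this happens for at most two indices $i$. So $a\phi$ takes at most four values on $\Gamma_0x$, and at most eight on $F$. We conclude by (F4).

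\emph{Step 4: the case $k=2$.} For $c\in\Zb/2$, let $A_c\subseteq K/\Lambda$ be the closed set of orbits that contain two distinct points of $K^+$ at which $\theta a=c$. An orbit in $A_0\cap A_1$ lies in $C$, and two of the $s_i$ vanish on it. So there are finitely many such orbits $o_j$. Each $o_j\cap K^+$ is a torsor under $\pmo^2$ on which $\theta a$ takes each value twice. Hence $\theta$ is affine on the coset $a(o_j\cap K^+)$.

Choose $\rho>0$ so that the balls of radius $3\rho$ around the $o_j$ are disjoint, and so that $a$ sends the part of $K^+$ over the $j$-th ball into $a(o_j\cap K^+)$. Choose a continuous function $w$ on $K/\Lambda$ that equals $(-1)^c$ on the part of $A_c$ outside the open balls of radius $\rho$. These choices are made before $\eps$.

By Corollary \ref{cor:sign} (i), there are half-spaces $H_j$ lying between the inverse images under $\phi$ of the balls of radii $2\rho$ and $3\rho$ around $o_j$. For the same reason, there is $g\in\Pol_1(X)$ with $g=c$ wherever $(-1)^cw\phi\ge1/2$. Set $\eta=\theta a\phi+g$. Its restriction to $H_j$ lies in $\Pol_1(H_j)$, so $\eta\mathbf 1_{H_j}\in\Pol_2(X)$. The complement $H$ of the disjoint union of the $H_j$ is a half-space, and $\eta\mathbf 1_H\in\Loc_2(X)$. Let $S$ be the support of $\eta\mathbf 1_H$.

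Suppose that a quadruple has exactly three entries in $S$. Then it lies in $H$, and the sum of $\theta a\phi$ over it is $1$. So $\theta a\phi$ takes a constant value $c$ on one close pair $\{x,y\}$ and is not constant on the other. The latter fact forces $D(x,y)\ne1$. Hence $\phi(x)$ and $\phi(y)$ are near $A_c$, and they lie outside the balls of radius $2\rho$. Thus $g(x)=g(y)=c$, so neither $x$ nor $y$ lies in $S$, a contradiction.

By (F4), the set $S$ is basic. If it met a finite fan in a coset of index $\ge8$, then some fan with eight elements would meet it in exactly one point. This is impossible, since $\mathbf 1_S\in\Loc_2(X)$. So $S$ is $2$-basic by (F4), and $\theta a\phi=g+\sum_j\eta\mathbf 1_{H_j}+\mathbf 1_S$ lies in $\Pol_2(X)$.
\end{proof}

We can now prove the theorem stated in the introduction.

\begin{cor}
A continuous function $\varphi:X\to\Zb$ is congruent modulo $2^n$ to a signature if, and only if, it satisfies \emph{(\ref{eq:fan})} for all fans with at most $2^n$ elements.
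\end{cor}

\begin{proof}
Signatures satisfy (\ref{eq:fan}) for all finite fans, so the condition is necessary. Assume that it holds. Suppose that $\varphi\equiv\sigma\pmod{2^k}$ for a signature $\sigma$ and some $k<n$, as is the case for $k=0$. The sum of $\varphi-\sigma$ over any fan with $2^{k+1}$ elements is divisible by $2^{k+1}$. So the reduction of $(\varphi-\sigma)/2^k$ mod $2$ lies in $\Loc_k(X)$.

By Theorem \ref{theo:main}, this reduction is a sum of indicator functions of $k$-basic sets $S_j$. Each $2^k\mathbf 1_{S_j}$ is the signature of a $k$-fold Pfister form. Thus $\sigma+\sum_j2^k\mathbf 1_{S_j}$ is a signature congruent to $\varphi$ modulo $2^{k+1}$, and we conclude by induction on $k$.
\end{proof}

\begin{thebibliography}{Mar80b}

\bibitem[ABR96]{ABR96} C. Andradas, L. Br\"ocker and J. M. Ruiz, \emph{Constructible sets in real geometry}, Ergeb. Math. Grenzgeb. (3) 33, Springer, 1996.

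\bibitem[AK92]{AK92} S. Akbulut and H. King, \emph{Topology of real algebraic sets}, MSRI Publications 25, Springer, 1992.

\bibitem[Ara75]{Ara75} J. K. Arason, \emph{Cohomologische Invarianten quadratischer Formen}, J. Algebra \textbf{36} (1975), 448--491.

\bibitem[BB78]{BB78} E. Becker and L. Br\"ocker, \emph{On the description of the reduced Witt ring}, J. Algebra \textbf{52} (1978), 328--346.

\bibitem[BCR98]{BCR98} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Ergeb. Math. Grenzgeb. (3) 36, Springer, 1998.

\bibitem[CF64]{CF64} P. E. Conner and E. E. Floyd, \emph{Differentiable periodic maps}, Springer, 1964.

\bibitem[DM98]{DM98} M. Dickmann and F. Miraglia, \emph{On quadratic forms whose total signature is zero mod $2^n$: solution to a problem of M. Marshall}, Invent. Math. \textbf{133} (1998), 243--278.

\bibitem[DM03]{DM03} M. Dickmann and F. Miraglia, \emph{Lam's conjecture}, Algebra Colloq. \textbf{10} (2003), 149--176.

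\bibitem[GM07]{GM07} P. G\l adki and M. Marshall, \emph{The pp conjecture for spaces of orderings of rational conics}, J. Algebra Appl. \textbf{6} (2007), 245--257.

\bibitem[Gow05]{Gow05} R. A. Goward, \emph{A simple algorithm for principalization of monomial ideals}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4805--4812.

\bibitem[H\"or83]{Hor83} L. H\"ormander, \emph{The analysis of linear partial differential operators II}, Springer, 1983.

\bibitem[Mac36]{Mac36} S. MacLane, \emph{A construction for absolute values in polynomial rings}, Trans. Amer. Math. Soc. \textbf{40} (1936), 363--395.

\bibitem[Mar79]{Mar79} M. Marshall, \emph{Classification of finite spaces of orderings}, Canad. J. Math. \textbf{31} (1979), 320--330.

\bibitem[Mar80a]{Mar80a} M. Marshall, \emph{The Witt ring of a space of orderings}, Trans. Amer. Math. Soc. \textbf{258} (1980), 505--521.

\bibitem[Mar80b]{Mar80b} M. Marshall, \emph{Abstract Witt rings}, Queen's Papers in Pure and Applied Mathematics 57, 1980.

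\bibitem[Mar96]{Mar96} M. Marshall, \emph{Spaces of orderings and abstract real spectra}, Lecture Notes in Mathematics 1636, Springer, 1996.

\bibitem[Mar02]{Mar02} M. Marshall, \emph{Open questions in the theory of spaces of orderings}, J. Symbolic Logic \textbf{67} (2002), 341--352.

\bibitem[MP14]{MP14} C. McCrory and A. Parusi\'nski, \emph{The weight filtration for real algebraic varieties II: classical homology}, RACSAM \textbf{108} (2014), 63--94.

\bibitem[Sch85]{Sch85} W. Scharlau, \emph{Quadratic and Hermitian forms}, Grundlehren Math. Wiss. 270, Springer, 1985.

\bibitem[Sma57]{Sma57} S. Smale, \emph{A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. \textbf{8} (1957), 604--610.

\end{thebibliography}

\end{document}
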